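\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kb}{{\bar k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}

\begin{document}

\title[Subfields that are not Galois-covered]
{Subfields of Hermitian function fields that are not Galois-covered:
all large odd $q$, and characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_q$ be the Hermitian function field over $\F_{q^2}$, where $q=p^f$.
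Ma and Wang found a subfield of $H_{27}$ that is isomorphic to no Galois
subfield of $H_{27}$. Bartoli, Borges, Timpanella and Zini then found such
subfields for odd $p$ and odd $f\ge5$. We prove that they exist for every
odd $q>71$, and for $q=2^f$ whenever $f\ge6$ is composite and
$f\ne9,15,25$. If $q$ is not prime, the examples are explicit and have
genus at least two. If $q$ is prime, they have genus one.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^f$ be a prime power, let $k=\F_{q^2}$, and let $\kb$ be an
algebraic closure of $k$. The Hermitian function field $H=H_q=k(x,y)$, with
$y^q+y=x^{q+1}$, is maximal over $k$, and so is every subfield properly
containing $k$. The Galois subfields $H^G$, for
$G\le A=\Aut(H)\simeq\PGU(3,q)$, have been studied since \cite{GSX}.
Ma and Wang gave their equations for subgroups of a decomposition group in
\cite{MW1}, and for all subgroups in \cite{MW2}. We call a function field
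\emph{Galois-covered} by $H$ if it is isomorphic over $\kb$ to some $H^G$.

Is every subfield of $H$ Galois-covered by $H$? For $q\ge125$, this holds
for subfields of genus greater than $(q^{5/3}-2q+q^{2/3})/2$
\cite[Theorem~A]{MW3}. The first counterexample, of genus two, was given
for $q=27$ in \cite[Theorem~C]{MW1}. Bartoli, Borges, Timpanella and Zini
\cite[Theorem~1.4]{BBTZ} gave one of genus $(q-p)/(4p)$ for every odd $p$
and every odd $f\ge5$. These results leave open the exponents $f=1$ and
$f=3$, all even exponents, and characteristic two. We settle the question
for all odd $q>71$ and for most even $q$.

\begin{theoremA}
Let $q=p^f>71$. If $p=2$, assume that $f$ is not prime and that
$f\ne9,15,25$. Then $H$ has a subfield $D$, with $H/D$ finite and
separable, that is not Galois-covered by $H$. If $q$ is not prime, then
$D$ can be chosen of genus at least two.
\end{theoremA}

For odd $p$ and odd $f\ge5$ we use the theorem of \cite{BBTZ} just quoted.
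The other cases with $f>1$ come from the following examples.

\begin{theoremB}
In each of the following cases, $H$ has a subfield that is not
Galois-covered by $H$ and has the stated form over $\kb$.
\begin{enumerate}
\item For $q=p^3$ with $p\ge5$: the field $t^pT+t=2T^{(p+1)/2}+1$, of
genus $(p^2-1)/4$.
\item For $q=Q^2$ with $Q\ge9$ odd: the field $v^2=t(t^{(Q+1)/2}+1)$, of
genus $\lfloor(Q+1)/4\rfloor$.
\item For $q=2^f$ with $f\ge6$ even: the field
\[
 w^2+w=\sum_{0<i<f,\ i\text{ odd}}t^{(2^i+1)/3},
\]
of genus $(q-4)/12$.
\item For $q=2^f$, where $f$ is odd and has a proper divisor $n\ge7$: the
fixed field in $H_{2^n}$ of $\PSU(3,2)$ if $n\ge9$, and of a subgroup of
index two in $\PSU(3,2)$ if $n=7$.
\end{enumerate}
\end{theoremB}

For prime $q$ we use an obstruction coming from the field of moduli.

\begin{theoremC}
Let $q=p>71$ be prime. Every Galois subfield of $H$ of genus one has
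$j$-invariant in $\F_p$, whereas $H$ has a subfield of genus one whose
$j$-invariant is not in $\F_p$.
\end{theoremC}

Theorem~A falls short of all large $q$. We have neither an example nor a
proof of nonexistence for $q=2^f$ with $f$ a large prime. We also do not
decide whether genus at least two can be reached for every large prime $q$.

As in \cite{MW1}, the fields in Theorem~B are obtained by taking
invariants in a Galois subfield under automorphisms that do not lift to
$H$. The field in part~(1) is, up to scaling, the member $n=1$ of the
family $\mathcal X_{p,n}$ of \cite{BBTZ}, whose theorem requires $n\ge2$.
Restricting $G$ by means of $\Aut(H^G)$ is also the approach of
\cite{BBTZ}. Our main further tool is an obstruction in de Rham
cohomology, based on computations of Pries--Weir \cite{PW} and
Pries--Ulmer \cite{PU}, which excludes all groups of order prime to $p$
at once.

Section~\ref{sec:galois} collects restrictions on Galois subfields.
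Sections~\ref{sec:prime}, \ref{sec:cube} and~\ref{sec:square} treat odd
primes, cubes of odd primes and odd squares, respectively.
Section~\ref{sec:two} treats characteristic two.

\section{Restrictions on Galois subfields}
\label{sec:galois}

Every $\kb$-automorphism of a maximal function field of genus at least two
is defined over $k$ \cite[Theorem~3.10]{GSY}. Hence a field of genus at
least two obtained from $\kb H$ by repeatedly taking fixed fields equals
$\kb D$ for a subfield $D\subset H$ with $H/D$ separable. All fields in
Theorem~B arise in this way, so we work over $\kb$ from now on.

We use Dickson's list of finite subgroups of $\PGL(2,\kb)$. We also use
the Castelnuovo inequality \cite[Theorem~3.11.3]{Sti}: a field generated
by functions of degrees $d_1,d_2$ has genus at most $(d_1-1)(d_2-1)$.

\subsection{Subgroups and the different}
\label{subsec:list}

By the classification of Mitchell and Hartley (see
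\cite[Theorem~A.10]{HKT} and \cite{MZ2}), every $G\le A$ has one of the
following types.
\begin{enumerate}[label=(\Roman*)]
\item $G$ fixes a $k$-rational point of the Hermitian curve.
\item $G$ fixes a $k$-rational point of the plane off the curve.
\item $G$ normalizes a maximal torus of order $(q+1)^2$ or $q^2-q+1$ and
permutes its three fixed points transitively.
\item $p$ is odd, $q=u^j$, and $G$ is $\PSL(2,u)$ or $\PGL(2,u)$,
preserving a conic.
\item $q=u^j$ with $j$ odd, and $G$ is $\PSU(3,u)$ or $\PGU(3,u)$.
\item $G$ is not of the preceding types, and is one of the following:
a Hessian group of order $36$, $72$ or $216$, with $3\mid q+1$;
$A_5$, with $p$ odd; $\PSL(2,7)$ or $A_6$, with $p$ and $f$ odd;
$M_{10}$ or $A_7$, with $p=5$ and $f$ odd.
\end{enumerate}

Let $i(\sigma)$ be the contribution of $\sigma\ne1$ to the degree of the
different. By \cite[Theorem~2.7]{MZ1}, it is $q+1$ for a homology, $q+2$
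for an elation, $2$ for any other $p$-element, and $1$ for any other
element of order divisible by $p$. Each remaining element has three fixed
points in the plane. For it, $i(\sigma)=3$ if these points are not
$k$-rational; otherwise $i(\sigma)$ is $0$ or $2$ according as the order
of $\sigma$ divides $q+1$ or not. With $g=g(H^G)$, the Hurwitz formula is
\begin{equation}\label{eq:hurwitz}
 2g|G|=q^2-q+\sum_{\sigma\ne1}\bigl(2-i(\sigma)\bigr).
\end{equation}
Let $\rho$ be the number of homologies and elations in $G$. For $g\ge1$ we
obtain
\begin{equation}\label{eq:bounds}
 q(q-1-\rho)\le(2g+1)|G|,\qquad (2g-2)|G|<q^2,\qquad |G|<2q^2.
\end{equation}
For $g=1$, the last bound holds because the different of a ramified Galois
extension has degree at least $|G|/2$. In type~(VI), apart from $A_7$, we
have $\rho\le45$.

Suppose that $G$ has type~(II). The centre $Z$ of the point stabilizer is
cyclic of order $q+1$, fixes $q+1$ places, and has rational fixed field.
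Thus $Z_G=Z/(Z\cap G)$ is a cyclic automorphism group of $H^G$, of order
dividing $q+1$, with a fixed place and with rational fixed field.

Suppose moreover that $p$ is odd and $|Z_G|=2$. Then $G/(Z\cap G)$ acts on
\[
 R_q:\quad w^2=z^q-z
\]
and does not contain the hyperelliptic involution $\eta$. It therefore
maps isomorphically onto a subgroup $\overline G\le\PGL(2,q)$. An
involution with fixed points in $\mathbb P^1(\F_q)$ is conjugate to
$z\mapsto-z$, whose lifts have square $\eta$. So $\overline G$ contains no
such involution. In particular,
\begin{equation}\label{eq:nonsplit}
 |\overline G\cap\PSL(2,q)|\text{ even}\quad\Longrightarrow\quad
 q\equiv3\pmod4.
\end{equation}

\begin{lemma}\label{lem:subfield}
Let $q>71$, let $G$ have type \textup{(IV)} or \textup{(V)}, and assume
that $1\le g\le q^{2/3}/4$. Then one of the following holds.
\begin{enumerate}
\item $q=u^2$, $G=\PSL(2,u)$ and $g=2\lfloor(u+1)/4\rfloor$.
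\item $q=u^5$, $3\mid q+1$, and $H^G$ is a cyclic cubic extension of a
rational field.
\end{enumerate}
\end{lemma}

\begin{proof}
In type~(IV), the bound $|G|<2q^2$ excludes $j=1$. If $j\ge3$, then
$|G|<q$ and $\rho\le u^2\le q/3$, so $2g+1>2q/3-1$, which is too large.
If $j=2$, every element of order greater than two has $i(\sigma)=2$, and
\eqref{eq:hurwitz} becomes $2g|G|=(q-1)(q-\rho)$. For $\PGL(2,u)$ we have
$\rho=u^2$ and $g=0$. For $\PSL(2,u)$ we have $\rho=u(u+\epsilon)/2$,
where $u\equiv\epsilon=\pm1\pmod4$, and so $g=(u-\epsilon)/2$.

The group $\PGU(3,u)$ has order $u^3(u^3+1)(u^2-1)<u^8$. It contains
$u^3(u^2-u+1)$ homologies and $(u^3+1)(u-1)$ elations, so it has
$\rho=u^5+u-1$. In type~(V), the bound $|G|<2q^2$ excludes $j\le3$. If
$j\ge7$, then $\rho+1\le q/3$ and $2g+1>\frac23q^{6/7}$, which is again
too large.

Let $j=5$. An element of $\PGU(3,u)$ that is neither a homology nor an
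elation has the same $i(\sigma)$ on $H_u$ and on $H_{u^5}$. For this group
and $q\in\{u,u^5\}$, the right side of \eqref{eq:hurwitz} is therefore
$q^2-(u^5+u)q+c$, with the same $c$. It vanishes at $q=u$, and hence at
$q=u^5$. So $H^{\PGU(3,u)}$ is rational, and (2) follows.
\end{proof}

\subsection{Subgroups of the decomposition group}

Write $[a,b,c]$ for the automorphism $x\mapsto ax+b$,
$y\mapsto a^{q+1}y+ab^qx+c$. By \cite[Propositions~2.2 and~5.2]{MW1}, a
group of type~(I) is conjugate to
\[
 G=U\rtimes\langle[a,0,0]\rangle,\qquad
 U=\{[1,v,c_v+\delta]:v\in V,\ \delta\in\Delta\}.
\]
Here $V\subseteq k$ and
$\Delta\subseteq\mathcal T=\{\delta:\delta^q+\delta=0\}$ are
$\F_p$-subspaces. For $v,v'\in V$ we have, by \cite[Lemma~2.3]{MW1},
\begin{equation}\label{eq:closure}
 c_{v+v'}\equiv c_v+c_{v'}+v'^qv\pmod\Delta,\qquad v'^qv-v^qv'\in\Delta.
\end{equation}
An element $[\lambda,0,0]$ normalizes $U$ exactly when $\lambda V=V$,
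$\lambda^{q+1}\Delta=\Delta$ and
$c_{\lambda v}\equiv\lambda^{q+1}c_v\pmod\Delta$ for all $v\in V$
\cite[Lemma~5.3]{MW1}. Let $m$ be the order of $a$, and put
\[
 r=q/|\Delta|,\qquad s=q/|V|,\qquad \ell=\gcd(m,q+1),\qquad \kappa=m/\ell.
\]
The function $\prod_{v\in V}(x-v)^m$ has degree $r$ on $H^G$, and
\cite[Theorem~4.4]{GSX} gives
\begin{equation}\label{eq:borel}
 2g=\frac{(r-1)(s+1-\ell)}m
   =\frac{r-1}\kappa\Bigl(\frac{s+1}\ell-1\Bigr).
\end{equation}

\begin{lemma}\label{lem:borel}
Assume that $g\ge1$. Then $s$ is an integer, $\kappa$ divides $q-1$ and
$r-1$, and one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell=1$ and $m\mid\gcd(q-1,s-1)$.
\item $p$ is odd, $\ell=2$ and $m\mid\gcd(q-1,s-1)$.
\item Both $q$ and $s$ are odd powers of a prime power $P$ with
$\kappa\mid P-1$ and $\ell\mid P+1$. The field $H^G$ has a cyclic
automorphism group of order $\nu=(P+1)/\ell$, whose fixed field has genus
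given by the last expression in \eqref{eq:borel} with $P+1$ in place
of~$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g\ge1$, some nonzero $\F_p$-linear form on $\mathcal T$ vanishes on
$\Delta$. Composing it with $v'^qv-v^qv'$ gives a nondegenerate
alternating form on $k$ for which $V$ is isotropic. Hence $|V|\le q$.
The groups $\langle a\rangle$ and $\langle a^{q+1}\rangle$, of orders $m$
and $\kappa$, act freely on $V\setminus\{0\}$ and $\Delta\setminus\{0\}$.
Thus $s\equiv q\pmod m$ and $r\equiv q\equiv1\pmod\kappa$. If $\ell=1$ or
$a\in\F_q$, then $m\mid q-1$, and (a) or (b) holds.

Suppose that $\ell>1$ and $a\notin\F_q$. Then $\F_p(a)=\F_{P^2}$, where
$q$ is an odd power of $P$, and $V$ is an $\F_{P^2}$-space. This gives the
numerical statements in~(c). It remains to show that $[\lambda,0,0]$
normalizes $U$ whenever $\lambda^{P+1}=1$. Fix $v\in V$ and
$\theta\in\F_{P^2}$ with $\theta^P+\theta=1$, and put
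\[
 \psi(\lambda)=c_{\lambda v}-\theta(\lambda v)^{q+1}+\Delta
 \qquad(\lambda\in\F_{P^2}).
\]
By the second relation in \eqref{eq:closure}, $\delta v^{q+1}\in\Delta$
whenever $\delta^P+\delta=0$. By the first,
\[
 \psi(\lambda+\mu)-\psi(\lambda)-\psi(\mu)
 =\bigl(\mu^P\lambda-\theta(\mu^P\lambda+\lambda^P\mu)\bigr)v^{q+1}
 +\Delta=0.
\]
The element $b=a^\kappa\ne1$ has norm one, so
$\psi(b\lambda)=\psi(\lambda)$. Thus $\psi$ vanishes on
$(b-1)\F_{P^2}=\F_{P^2}$. It follows that $c_{\lambda v}\equiv c_v$ when
$\lambda^{P+1}=1$, as required.
\end{proof}

\subsection{An obstruction in de Rham cohomology}

A cyclic word $(w_i)$ in the letters $\mathsf f,\mathsf v$ defines a
module with semilinear operators $\mathrm F,\mathrm V$ and basis $(e_i)$.
One puts $\mathrm Fe_i=e_{i+1}$ and $\mathrm Ve_{i+1}=0$ if
$w_i=\mathsf f$, and $\mathrm Fe_i=0$ and $\mathrm Ve_{i+1}=e_i$ if
$w_i=\mathsf v$. By Kraft's classification (see \cite[Section~3]{PU}),
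$H^1_{\rm dR}(L)$ is, for every function field $L$, a direct sum of
indecomposable modules attached to a unique multiset of primitive cyclic
words. A power of a word gives copies of the module of that word.

We call these the \emph{words of $L$}. The letters $\mathsf v$ correspond
to a basis of the holomorphic differentials, on which $\mathrm V$ is the
Cartier operator. A word is \emph{$n$-antiperiodic} if $w_{i+n}\ne w_i$
for all $i$.

\begin{lemma}\label{lem:words}
All words of a subfield $L\subseteq H$ are $f$-antiperiodic in each of the
following cases:
\begin{enumerate}
\item $[H:L]$ is prime to $p$;
\item $p=3$ and $L=H^G$ with $G$ of type \textup{(III)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal torus of the Fermat model has exponent $q+1$. It splits
$H^1_{\rm dR}(H)$ into lines $L_\chi$ with distinct characters $\chi$, and
$\mathrm FL_\chi\subseteq L_{\chi^p}$ and
$\mathrm VL_{\chi^p}\subseteq L_\chi$. So the words of $H$ record which of
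$L_\chi,L_{\chi^p},L_{\chi^{p^2}},\dots$ are holomorphic
\cite[Section~5]{PU}. By Serre duality, exactly one of $L_\chi$ and
$L_{\chi^{-1}}$ is holomorphic. Since $\chi^q=\chi^{-1}$, these words are
$f$-antiperiodic. In case~(1), pullback and trace make $H^1_{\rm dR}(L)$ a
direct summand of $H^1_{\rm dR}(H)$, which proves the claim.

In case~(2), let $S$ be the torus normalized by $G$, and put
$M=H^{G\cap S}$. By passing to a direct summand, we may assume that
$G/(G\cap S)=\langle\sigma\rangle$ has order three. The cohomology of $M$
again splits into lines $L_\chi$ for distinct nontrivial characters of
$S$. As $3\nmid|S|$, the element $\sigma$ permutes these characters
freely. The same decomposition in \'etale cohomology gives $g(L)=g(M)/3$.

The image of $H^1_{\rm dR}(L)$ in $H^1_{\rm dR}(M)$ contains the $2g(L)$
independent lines $(1+\sigma+\sigma^2)L_\chi$. So $H^1_{\rm dR}(L)$ is
isomorphic to their sum. Such a line is holomorphic exactly when $L_\chi$
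is. Thus every word of $L$ is a word of $M$, and (1) applies to $M$.
\end{proof}

\section{Elliptic subfields for prime $q$}
\label{sec:prime}

\begin{proof}[Proof of Theorem~C]
By Ogg's theorem \cite{Ogg}, for every prime $p>71$ there is a
supersingular $j$-invariant outside $\F_p$. It belongs to an elliptic
curve $E/k$ with Frobenius endomorphism $-p$. By Tate's theorem, the
Jacobian of $H$ is $k$-isogenous to a power of $E$, so $k(E)$ embeds in
$H$. Its purely inseparable closure $D$ in $H$ has genus one and invariant
$j(E)$ or $j(E)^p$, and $H/D$ is separable. This proves the second
assertion.

Suppose now that $H^G$ has genus one and invariant $j\notin\F_p$. Since
$j\ne0,1728$, every automorphism of $H^G$ with a fixed place has order at
most two. On a model of $H$ over $\F_p$, let $\varphi$ raise coefficients
to the $p$th power. Then $H^{\varphi(G)}$ has invariant $j^p$, so
$\varphi(G)$ is not conjugate to $G$. We exclude each type of group.

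Types (IV) and (V) violate $|G|<2q^2$. In type~(VI), \eqref{eq:bounds}
gives $q(q-46)\le1080$, which is false. The group $G$ contains no elation,
since an elation has rational fixed field when $q=p$. So if $p$ divides
$|G|$, then $G$ has type~(I), $|U|=p$, and $H^U\simeq R_p$ by
\cite[Theorem~B]{MW1}. A tame group of automorphisms of $R_p$ fixing
infinity is conjugate to a group of maps
$(w,z)\mapsto(\lambda w,\lambda^2z)$. Its fixed field is defined over
$\F_p$, a contradiction. Hence $p\nmid|G|$, and $G$ has type (II) or
(III). In type~(II) we have $|Z_G|=2$.

\emph{Type \textup{(II)} with $\overline G=A_4$, $S_4$ or $A_5$.}
Each of these groups forms one conjugacy class in $\PGL(2,q)$. Its
isomorphic lifts to $\Aut(R_q)$ differ by homomorphisms
$\overline G\to\langle\eta\rangle$, so the lift is unique unless
$\overline G=S_4$. In that case $q\equiv3\pmod4$ by \eqref{eq:nonsplit}.
Write $R_q$ as $v^2=\xi^{q+1}+1$, with a given transposition acting by
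$\xi\mapsto-\xi$. Its lifts $(\xi,v)\mapsto(-\xi,\pm v)$ have four and
zero fixed places. This distinguishes the two lifts of $S_4$ in a way
preserved by $\varphi$. In all cases $\varphi(G)$ is conjugate to $G$.

\emph{The remaining groups.} These normalize a maximal torus $S$ of order
$q^2-1$, $(q+1)^2$ or $q^2-q+1$. We use, respectively, the models
\[
 Y^qZ+YZ^q=X^{q+1},\quad X^{q+1}+Y^{q+1}+Z^{q+1}=0,\quad
 X^qY+Y^qZ+Z^qX=0.
\]
Here $S$ is diagonal, and its normalizer is the semidirect product of $S$
with a group of coordinate permutations. Put $B=S/(G\cap S)$ and
$W=G/(G\cap S)\le S_3$. Then $G$ determines a complement to $B$ in
$B\rtimes W$, and hence a class $c\in H^1(W,B)$. The group $\varphi(G)$
has the same $B$ and $W$ and determines the class $pc$. Thus $pc\ne c$,
and so $2c\ne0$.

It follows that $W$ contains an element $\sigma$ of order three and that
$3$ divides $|B|$. The group $B$ is a cyclic module over
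$\mathbb Z[\sigma]/(1+\sigma+\sigma^2)$. So $B_1=(1-\sigma)B$ has index
three, and $H^1(\langle\sigma\rangle,B)=B/B_1$. A transposition inverts
$\sigma$ and acts trivially on $B/B_1$, which is detected by the
determinant modulo cubes. Hence $H^1(S_3,B)$ has no $3$-torsion, and
$W=\langle\sigma\rangle$.

Put $M=H^{G\cap S}$. The field $M^{B_1}$ is a cyclic cubic extension of a
rational field with three branch points, so it has genus one. The three
classes in $H^1(W,B)$ give lifts of $\sigma$ that multiply its holomorphic
differential by the three cube roots of unity. The class with multiplier
$1$ is fixed by $\varphi$. So the lift $\sigma'\in\Aut(M)$ defined by $G$
has a nontrivial multiplier.

Choose $\tau\in B$ of order three commuting with $\sigma$. One of
$\sigma'\tau$ and $\sigma'\tau^{-1}$ also has a nontrivial multiplier, and
hence fixes a place of $M^{B_1}$. Some element of its $B_1$-coset then
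fixes a place of $M$. All elements of this coset are conjugate, so each of
them fixes a place. Therefore $\tau$ induces an automorphism of order
three of $H^G=M^{\langle\sigma'\rangle}$ with a fixed place, a
contradiction.
\end{proof}

\section{Cubes of odd primes}
\label{sec:cube}

Let $p$ be odd, let $N=(p+1)/2$, and let $b\in\kb^*$. Define
$M_b=\kb(X,Y)$ by
\[
 Y^p-Y=X^{p^2+1}+bX^2.
\]
Let $D_b$ be the fixed field of the maps
$(X,Y)\mapsto(\lambda X,\lambda^2Y)$ with $\lambda^{2(p-1)}=1$. With
$t=Y/X^2$ and $T=X^{2(p-1)}$, we have
\begin{equation}\label{eq:Db}
 D_b=\kb(t,T),\qquad T^N-t^pT+t+b=0.
\end{equation}

\begin{lemma}\label{lem:Db}
The field $D_b$ has genus $(p^2-1)/4$. Its automorphism group is trivial
if $p\ge5$, and has order two if $p=3$.
\end{lemma}

\begin{proof}
Over $\kb((1/t))$, the polynomial in \eqref{eq:Db} has a totally ramified
factor of degree $N-1$ and a root $t^{1-p}+\cdots$. This root is not a
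polynomial in $t$. Hence $[D_b:\kb(t)]=N$, the monodromy group is doubly
transitive, and there is no proper intermediate field.

At a multiple root we have $T^{N-1}=2t^p$ and $T=-(t+b)/t^p$. So the
finite branch points are the $pN$ simple roots of
\[
 \Phi(t)=2t^{pN}-(-t-b)^{N-1}.
\]
Above each there is one ramified place, of index two. The Hurwitz formula
gives $g=N(N-1)$. Since $g>(N-1)^2$, the Castelnuovo inequality shows that
$\kb(t)$ is the only rational subfield of index $N$. Every automorphism
therefore acts on the $t$-line and preserves the branch locus.

It also fixes $\infty$. For $p\ge7$, this is the only point with a
ramification index above two. For $p=3$ and $p=5$, the branch locus is
defined by the binary forms
\[
 t^6-tz^5-bz^6\qquad\text{and}\qquad 2t^{15}z-(t+bz)^2z^{14},
\]
and $\infty$ is the only common zero of their second partial derivatives.
So $t\mapsto\alpha t+\beta$, with
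$\Phi(\alpha t+\beta)=\alpha^{pN}\Phi(t)$. The coefficient of $t^{p(N-1)}$
gives $\beta=0$. Then $(\alpha t+b)^{N-1}=\alpha^{pN}(t+b)^{N-1}$ gives
$\alpha=1$. Finally, a doubly transitive extension of degree $N\ge3$ has
no nontrivial automorphism.
\end{proof}

\begin{lemma}\label{lem:cartier}
On the holomorphic differentials of $D_b$, the Cartier operator
$\mathcal C$ satisfies $\mathcal C\ne0$ and $\mathcal C^2=0$.
\end{lemma}

\begin{proof}
A basis of holomorphic differentials on $M_b$ consists of the
$\omega_{i,j}=X^{i-1}Y^j\,dX$ with $i\ge1$, $j\ge0$ and
$p(i-1)+(p^2+1)j\le p^2(p-1)-2$. In particular, $i\le p(p-1-j)$ and
$j\le p-2$. Those with $2(p-1)\mid i+2j$ form a basis for $D_b$.

Substituting $Y=Y^p-X^{p^2+1}-bX^2$ shows that $\mathcal C\omega_{i,j}$ is
a linear combination of the $\omega_{p\alpha+e,j'}$ with
\[
 j'+\alpha+\gamma=j,\qquad i+\alpha+2\gamma=pe,\qquad
 j',\alpha,\gamma\ge0.
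\]
For each such term, $e+\alpha+2j'\equiv i+2j\equiv0\pmod{p-1}$, and
\[
 0<e+\alpha+2j'\le p-1+j-(\alpha+2\gamma)(1-1/p)<2(p-1).
\]
Thus $e+2j'\le p-1$. A term of $\mathcal C\omega_{p\alpha+e,j'}$ would
require $p\mid e+\alpha'+2\gamma'$ with $\alpha'+\gamma'\le j'$, which is
impossible. Hence $\mathcal C^2=0$. On the other hand,
$\omega_{p^2-2p-1,1}$ belongs to $D_b$ and has image $-X^{2p-3}\,dX$.
\end{proof}

\begin{proof}[Proof of Theorem~B\textup{(1)}]
Let $q=p^3$. The functions $X=x^p-x$ and $z=x^2-2y$ satisfy
$z^q+z=(X^{p^2}+X^p+X)^2$. Hence
\[
 Y=z^{p^2}-z^p+z-X^{2p}-2X^{p+1}
\]
satisfies $Y^p+Y=2X^{p^2+1}+X^2$. The field $\kb(X,Y)$ is the fixed field
of a group of translations of $x$ and $z$. After scaling it is $M_b$ for
some $b\ne0$, and $D_b$ has the stated equation.

Suppose that $D_b\simeq H^G$. The only primitive $3$-antiperiodic cyclic
words are $\mathsf{fv}$ and $\mathsf{fffvvv}$. The first has
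$\mathcal C=0$ and the second has $\mathcal C^2\ne0$. By
Lemmas~\ref{lem:words} and~\ref{lem:cartier}, $p$ divides $|G|$. This
excludes type~(III). Lemma~\ref{lem:Db} excludes type~(II), and
Lemma~\ref{lem:subfield} excludes types (IV) and (V). In type~(VI) we must
have $p=5$, $g=6$ and $G=A_6$, $M_{10}$ or $A_7$. These contradict
\eqref{eq:bounds}, since $125\cdot79>13\cdot720$ and $10\cdot2520>125^2$.

For type~(I) we apply Lemma~\ref{lem:borel}, with $r\in\{p,p^2,p^3\}$ and
$2g=(p^2-1)/2$.

In case~(a), $m$ is odd, and $p\nmid g$ gives $s=1$. But then
$m=2(r-1)/(p^2-1)$, which is never an odd integer.

In case~(b), $r-1$ divides $2g$, so $r=p$ and $s-1=\kappa(p+1)$ with
$\kappa\mid p-1$. Thus $s=p^2$ and $m=2(p-1)$, which does not divide
$q-1$.

In case~(c), $\nu=1$ by Lemma~\ref{lem:Db}. Since $g>0$, this gives
$s\ge P^3$ and $2g\ge P^2-P$, which is too large.
\end{proof}

\section{Odd squares}
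\label{sec:square}

Let $q=Q^2$ with $Q\ge9$ odd. Put $n=(Q+1)/2$, and let
$Q\equiv\epsilon=\pm1\pmod4$. In the Galois subfield $R_q$ of $H$, the
function $z'=z^Q+z$ satisfies $w^2=z'^Q-z'$. So $R_Q$ is a Galois subfield
of $R_q$. Write $R_Q$ as $v_0^2=\xi^{Q+1}+1$, and put $t=\xi^2$ and
$v=\xi v_0$. This gives the subfield of index two
\[
 D=\kb(t,v),\qquad v^2=t(t^n+1),\qquad g=g(D)=(Q-\epsilon)/4.
\]

\begin{lemma}\label{lem:squareaut}
An automorphism of $D$ whose order divides $q+1$ has order at most two.
\end{lemma}

\begin{proof}
As $4\nmid q+1$, it suffices to exclude an odd prime order $d\mid q+1$.
Note that $d\nmid n$. The group
$\Gamma=\Aut(D)/\langle\eta\rangle\le\PGL(2,\kb)$ would contain elements
of orders $n\ge5$ and $d$. It preserves the branch locus, which has $n+1$
or $n+2$ points.

If $\Gamma$ is cyclic, is dihedral or fixes a point, then it has an
element of order $nd$. Such an element cannot preserve the branch locus.
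If $\Gamma$ is $A_4$, $S_4$ or $A_5$, then $n=5$ and $d=41$, which is
impossible. Otherwise $\Gamma$ is $\PSL(2,u)$ or $\PGL(2,u)$ for a power
$u$ of $p$. Then $n\mid u\pm1$, and $u+1\le n+2$ because all orbits have
at least $u+1$ points. So $u$ is $(Q+3)/2$ or $(Q-1)/2$. Neither is a
power of $p$.
\end{proof}

\begin{lemma}\label{lem:parity}
If $r$ is a power of $p$, then $(r-1)/(2g)$ is not an odd integer.
\end{lemma}

\begin{proof}
Suppose that $2g=(Q-\epsilon)/2$ divides $r-1$. If $\epsilon=1$, then
$\gcd(Q-1,r-1)$ has the form $p^i-1$ and is at least $(Q-1)/2$. So it
equals $Q-1$, and the quotient is even.

If $\epsilon=-1$, then $Q$ is an odd power of $p$. Were $r$ also an odd
power of $p$, we would have $\gcd(Q+1,r-1)=2<2g$. Hence $p^2-1\mid r-1$.
The quotient is even because $Q+1$ and $p+1$ have the same $2$-adic
valuation.
\end{proof}

\begin{proof}[Proof of Theorem~B\textup{(2)}]
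The field $D$ is also a subfield of index $Q+1$ in $H_Q$. By
Lemma~\ref{lem:words}, its words are $(f/2)$-antiperiodic. They are
therefore not $f$-antiperiodic.

Suppose that $D\simeq H^G$. By the same lemma, $p$ divides $|G|$ and $G$
is not of type~(III). Lemma~\ref{lem:subfield} excludes types (IV) and
(V), as $3\nmid q+1$. In type~(VI) we have $G=A_5$ and
$q(q-16)\le60(2g+1)$, which is false. If $G$ has type~(II) but not
type~(I), then $|Z_G|=2$ by Lemma~\ref{lem:squareaut}. By Dickson's list,
$\overline G$ contains $\PSL(2,p)$, contrary to \eqref{eq:nonsplit}.

So $G$ has type~(I). Functions of degree two and of odd degree $r$
generate $D$, so $g\le r-1$. By \eqref{eq:borel}, this says that
\begin{equation}\label{eq:CS}
 (s+1-\ell)/m\le2.
\end{equation}

In case~(a) of Lemma~\ref{lem:borel}, $m$ is odd, and $p\nmid g$ gives
$s=1$. This contradicts Lemma~\ref{lem:parity}.

In case~(c), $s\ge P^3$ would give $(s+1-\ell)/m\ge(P^2-P)/(P-1)\ge3$.
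So $s=P$ and $2g=(r-1)(\nu-1)/\kappa$. Lemma~\ref{lem:squareaut} gives
$\nu=2$. Now $\kappa$ is prime to $(q+1)/\ell$, which is a multiple of
$\nu$. So $\kappa$ is odd, again contradicting Lemma~\ref{lem:parity}.

In case~(b), \eqref{eq:CS} and Lemma~\ref{lem:parity} give $s-1=2m$ and
$g=r-1$. Thus $4r=Q+4-\epsilon$. For $\epsilon=-1$ this forces $p=5$,
whereas powers of $5$ have $\epsilon=1$. For $\epsilon=1$ it forces $Q=9$
and $r=3$. Then $\kappa\mid2$, so $m=4$ and $s=9$.

In this last case $H^U$ has genus $9$. By \cite[Theorem~4.11]{MW1} and
Artin--Schreier reduction, it has an equation $Y^3-Y=\Psi(X)$, where
$\Psi$ has degree $10$ and involves only $X^{10},X^4,X^2,X$. The element
$[a,0,0]$ sends $X$ to $aX$, with $a^2=-1$. The reduced right side is
unique up to sign, so $\Psi(aX)=-\Psi(X)$. After scaling,
$\Psi=X^{10}+bX^2$.

If $b\ne0$, then $H^G\simeq D_b$. This contradicts Lemma~\ref{lem:Db},
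because $D$ has an automorphism of order five. If $b=0$, then $H^U$ is
isomorphic over $\kb$ to a Galois subfield of $H_9$. It then has two
models over $k$, with Frobenius endomorphisms $81$ and $-81$. So one of
its automorphisms acts as $-1$ on the Jacobian, and it is hyperelliptic.
This is impossible for a trigonal field of genus $9$.
\end{proof}

\section{Characteristic two}
\label{sec:two}

Let $p=2$. For $G$ of type~(III) with torus $S$, put $W=G/(G\cap S)$, and
write
\[
 B=S/(G\cap S)\simeq C_e\times C_{e'},\qquad e'\mid e.
\]
Then $e\mid q^3+1$ and $e'\mid q+1$.

\begin{lemma}\label{lem:triangle}
There is an integer $\delta$, with $\delta=0$ if $3\nmid e$ and
$\delta\in\{-1,2\}$ if $3\mid e$, such that the following hold.
\begin{enumerate}
\item If $W=C_3$, then $6g=e'(e-3)+2+2\delta$. If moreover $3\mid e$, then
$G$ is normal of index three in a group of type \textup{(III)} with the
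same $S$ and $W$.
\item If $W=S_3$, then either $e=e'$ and $12g=(e-3)^2-4+2\delta$, or
$e=3e'$ and $12g=3(e'-1)(e'-3)-4+2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $M=H^{G\cap S}$ is an abelian extension of a rational field,
with group $B$ and three branch points of index $e$. Thus
$2g(M)=e'(e-3)+2$. Its first \'etale cohomology is a sum of lines for
distinct nontrivial characters of $B$, and $2g$ is the average trace of
$W$ on this space.

An element $\sigma\in W$ of order three fixes none of these characters if
$3\nmid e$, and two otherwise. So its trace $\delta$ is as stated. If
$3\mid e$, then $\sigma$ centralizes an element of order three in $B$.
This proves~(1).

If $W=S_3$, then $B$ is the quotient of the Eisenstein integers by an
ideal stable under conjugation. So $e=e'$ or $e=3e'$. In the first case
$M$ is the Fermat field of degree $e$. A transposition fixes one place of
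it and contributes $e+1$ to the different, so its trace is $1-e$. In the
second case $M$ is the fixed field, in this Fermat field, of a group of
order three inverted by the transposition. The trace is therefore
unchanged. Averaging gives~(2).
\end{proof}

\subsection{Even exponents}

\begin{proof}[Proof of Theorem~B\textup{(3)}]
The function $Y=y+y^2+y^4+\dots+y^{q/2}$ satisfies $Y^2+Y=x^{q+1}$. Choose
$\beta\in\kb$ with $\beta^{q^2}+\beta=1$, and put $\xi=x+\beta$ and
$X=\xi^2+\xi$. Modulo elements $h^2+h$ with $h\in\kb[\xi]$, we have
\[
 x^{q+1}\equiv\xi^{q+1}+\xi^2,\qquad
 X^{2^i+1}\equiv\xi^{2^{i+1}+1}+\xi^{2^{i-1}+1}\quad(i\ge1).
\]
The sum over odd $i<f$ telescopes. Hence some $w\in Y+\kb[\xi]$ satisfies
$w^2+w=\sum X^{2^i+1}$. With $t=X^3$, each step of
\[
 H\supset\kb(\xi,w)\supset\kb(X,w)\supset D=\kb(t,w)
\]
is Galois, and $D$ has the stated equation. Its right side has odd degree
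$(q+2)/6$, so $g=(q-4)/12$. This genus is odd.

An automorphism of odd order acts faithfully on the $t$-line, by
$t\mapsto\lambda t+\mu$. The leading term gives $\lambda^{(q+2)/6}=1$.
Thus no nontrivial automorphism of $D$ has order dividing $q+1$.

Suppose that $D\simeq H^G$. Type~(II) is excluded by the preceding
paragraph, and types (IV) and (VI) do not occur.

In type~(I), case~(a) of Lemma~\ref{lem:borel} gives $s=2$, since $g$ is
odd. Then $m=1$ and $q+8=12r$, which forces $q=16$. In case~(c) we have
$\nu=1$, so \eqref{eq:borel} shows that $P\mid2g$. But $P$ is a square and
$g$ is odd.

In type~(III) we have $3\nmid e$, as $3\nmid q^3+1$. If $W=C_3$, then
$2e'(e-3)=q-8$. So $e'\mid9$, whence $e'=1$ and $e=q/2-1$. Now
$e\mid q^3+1$ gives $e\mid9$, which is false. If $W=S_3$, then
$(e-3)^2=q$. So $\sqrt q+3$ divides $q+1$, and hence divides $10$, which
is also false.

In type~(V), $u$ is a power of $4$ and $0.9u^8<|G|<u^8$. By
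\eqref{eq:bounds} we have $|G|<8q$, so $j\ge7$. Then $\rho+1\le q/15$, and
\eqref{eq:bounds} gives $|G|>5q$. This would put the power $u^{8-j}$ of
$4$ between $5$ and $9$.
\end{proof}

\subsection{Odd composite exponents}

We use the following result of Ma and Wang \cite[Theorem~B]{MW3}. Let
$\pi$ be a separable cover of degree at most $Q/3$ from the Hermitian
curve over $\F_{Q^2}$ to a maximal curve of genus at least two. Then every
separable cover between the same two curves is $\pi\circ\beta$ for some
$\beta\in\PGU(3,Q)$. In particular, if $|J|\le Q/3$ and $g(H_Q^J)\ge2$,
then $\Aut(H_Q^J)=N(J)/J$, where $N(J)$ is the normalizer of $J$ in
$\PGU(3,Q)$.

\begin{proof}[Proof of Theorem~B\textup{(4)}]
Put $Q=2^n$, so that $q\ge Q^3$. Since $Q+1\mid q+1$, the Fermat models
exhibit $H_Q$ as a Galois subfield of $H$. Let $D\subset H_Q$ be the
stated fixed field.

The group $\PSU(3,2)=C_3^2\rtimes Q_8$ has nine elations, $54$ elements of
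order four, and eight elements of order three with $i(\sigma)=0$. The
other elements of $\PGU(3,2)$ are $24$ homologies, $72$ elements of order
six, and $48$ elements of order three with a common value
$i(\sigma)\in\{0,3\}$. By the list in Section~\ref{subsec:list}, the
normalizer of $\PSU(3,2)$ is $\PGU(3,2)$, and the normalizer of a subgroup
of index two in $\PSU(3,2)$ is $\PSU(3,2)$.

For $n=7$, it follows that $g=210$ and $|\Aut(D)|=2$. For $n\ge9$, we get
$|\Aut(D)|=3$. If $g'$ is the genus of the fixed field of $\Aut(D)$, then
\eqref{eq:hurwitz} gives
\begin{equation}\label{eq:gg}
 g=\frac{(Q-2)(Q-8)}{144}\equiv1\pmod8,\qquad
 g-3g'\in\Bigl\{\frac{Q-2}6,\frac{Q-8}6\Bigr\}.
\end{equation}
In particular $g'>0$. In both cases, no automorphism of odd order has
rational fixed field.

Suppose that $D\simeq H^G$. The last remark excludes type~(II), and
together with Lemma~\ref{lem:subfield} it excludes type~(V). Type~(VI)
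violates the first bound in \eqref{eq:bounds}, and type~(IV) does not
occur.

\emph{Type \textup{(I)}.} In case~(a) of Lemma~\ref{lem:borel}, the
$2$-part of $2g$ is $s$. In case~(c) with $\nu=1$, it is $P$. For $n=7$
these are the only cases, and this $2$-part is $4$. As $f$ is odd,
$P\ne4$. So $s=4$ and $m=1$, whence $r=106$, which is absurd.

For $n\ge9$, the same two cases give $s=2$ or $P=2$, and so $\kappa=1$.
The elations $[1,0,\delta]$ then centralize $G$ and induce a group of even
order $r$ on $D$, a contradiction. There remains case~(c) with $\nu=3$.
Here \eqref{eq:borel} gives $g-3g'=(r-1)/\kappa$, which is odd. By
\eqref{eq:gg},
\[
 (r-1)/\kappa=(2^{n-1}-1)/3.
\]
Thus $\gcd(r-1,2^{n-1}-1)>2^{(n-1)/2}$, which forces $2^{n-1}-1\mid r-1$.
Hence $3\mid\kappa$. This is impossible because $\kappa\mid q-1$ and $f$
is odd.

\emph{Type \textup{(III)}.} Since $f$ is odd, $-2$ is a square modulo each
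prime divisor of $q^3+1$. So $e$ and $e'$ are congruent to $1$ or $3$
modulo $8$. If $W=S_3$, then Lemma~\ref{lem:triangle} gives
\[
 12g\equiv0,\ \pm4,\ -2\text{ or }-6\pmod{32},\qquad\text{or}\qquad
 12g\equiv0\text{ or }10\pmod{16}.
\]
But $12g\equiv12\pmod{32}$ for $n\ge9$, and $12g\equiv24\pmod{32}$ for
$n=7$.

Let $W=C_3$ and $3\nmid e$, so that $e'(e-3)=6g-2$. For $n\ge9$ the right
side is $4$ modulo $8$, and the left side is not. For $n=7$ the right side
is $2\cdot17\cdot37$, so $(e',e)$ is $(1,1261)$ or $(17,77)$. In both
cases $e\equiv5\pmod8$, which is not allowed.

Finally, let $W=C_3$ and $3\mid e$. Then $D$ has an automorphism of order
three, so $n\ge9$. The larger group in Lemma~\ref{lem:triangle}(1) has
fixed field of genus $g'$. Let $e_1,e_1'$ be its invariants, so that
$e_1e_1'=ee'/3$ and $e_1'\mid e'$. Comparing the two genus formulas gives
\[
 Q-8\le6(g-3g')\le9e_1'-3e'+6.
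\]
If $e=e'$, then $e_1'=e'/3$, and this is false. So $e\ge3e'$ and
$e'\ge(Q-14)/6$. Then
\[
 6g\ge3e'(e'-1)\ge(Q-14)(Q-20)/12,
\]
which contradicts \eqref{eq:gg} because $Q\ge512$.
\end{proof}

Every odd composite $f$ other than $9$, $15$ and $25$ has a proper divisor
$n\ge7$. Theorem~A therefore follows from Theorems~B and~C, together with
\cite[Theorem~1.4]{BBTZ} for odd $p$ and odd $f\ge5$.

\end{document}
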